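\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{prob}[theo]{Problem}
\def\endpf{\hfill\rule{7pt}{7pt}\bigskip}
\begin{document}

\title{A Hajnal--Szemer\'edi Type Problem for the Weighted Degrees of a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a complete graph whose edges have weights in $[0,1]$, and for $0\le t<1$,
call a clique $t$-heavy if the average weight of its edges exceeds $t$. Let
$\delta_r(n,k,t)$ be the largest possible minimum weighted degree when there
are $n$ vertices and no $k$ vertex-disjoint $t$-heavy copies of $K_r$. We prove
that $\delta_r(n,k,t)=k-1+t(n-k)$ for all $r\ge 2$, all $n\ge n_0(r)$, all
$1\le k\le n/r$ and all $t$. The case $k=n/r$ settles, in an exact form, a
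conjecture of Balogh, Kemkes, Lee and Young.
\end{abstract}

\section{Introduction}

Throughout, a \emph{weighted graph} is a finite complete graph together with a
function $w$ from its edges to $[0,1]$. The \emph{weighted degree} of a vertex
$v$ is $d_w(v)=\sum_{x\ne v}w(vx)$. For $0\le t<1$, a subgraph $H$ is
\emph{$t$-heavy} if its total weight exceeds $t\cdot e(H)$. For $r\ge 2$ and
$1\le k\le n/r$, let $\delta_r(n,k,t)$ be the maximum of $\min_v d_w(v)$ over
the weighted graphs with $n$ vertices that have no $k$ vertex-disjoint
$t$-heavy copies of $K_r$.

The model for this parameter is the theorem of Hajnal and Szemer\'edi
\cite{HaSz}, by which a graph with $n$ vertices and minimum degree at least
$(1-1/r)n$ has a $K_r$-factor whenever $r$ divides $n$. The weighted problem
was raised by Balogh, Kemkes, Lee and Young \cite{BKLY}, who proposed the
following answer.

\begin{conj}[Balogh, Kemkes, Lee and Young \cite{BKLY}]
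\label{c11} Let $r\ge 2$ and $0<t<1$ be fixed. If $r$ divides $n$, then
\[
\delta_r(n,n/r,t)=\Big(\frac1r+\Big(1-\frac1r\Big)t+o(1)\Big)n .
\]
\end{conj}

They showed that the right hand side is a lower bound and that
$(\frac12+\frac t2+o(1))n$ is an upper bound. They also verified the conjecture
for $r=2$, and for $t$ sufficiently small in terms of $r$. The case $r=3$ was
proved by Balogh, Molla and Sharifzadeh \cite{BMS}, and the case $r=4$ by Sun,
Wei and Yang \cite{SWY}. To the best of our knowledge, the conjecture has
remained open for every $r\ge 5$.

Our main result proves Conjecture \ref{c11} for all $r$, removes the error
term, and allows any number of cliques. The extremal example is the following
weighted graph $W(n,k,t)$. Its vertex set is $A\cup B$, with $|B|=k-1$ and
$|A|=n-k+1$. The edges inside $A$ have weight $t$ and the remaining edges have
weight $1$. A $t$-heavy subgraph must meet $B$, so there are no $k$ disjoint
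ones. The minimum weighted degree is $k-1+t(n-k)$.

\begin{theo}
\label{t12} Let $r\ge 2$ and let $n\ge n_0(r)$. Then, for all $1\le k\le n/r$
and all $0\le t<1$,
\[
\delta_r(n,k,t)=k-1+t(n-k).
\]
In particular, if $r$ divides $n$ then
$\delta_r(n,n/r,t)=(\frac1r+(1-\frac1r)t)n-1$.
\end{theo}

Note that $n_0$ depends neither on $k$ nor on $t$. Hence it makes no difference
whether heaviness is defined by a strict or by a weak inequality. Indeed, if
$0<t\le 1$ and all weighted degrees are at least $k-1+t(n-k)$, then applying
the theorem to values tending to $t$ from below gives $k$ disjoint copies of
$K_r$, each of weight at least $t\binom r2$.

The theorem also solves the corresponding problem for an arbitrary graph $H$
with $r$ vertices. By averaging over all placements, a $t$-heavy $K_r$ contains
a $t$-heavy copy of $H$. Since $W(n,k,t)$ is an obstruction for every $H$, we
obtain:

\begin{coro}
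\label{c13} Let $H$ be a graph with $r$ vertices and at least one edge, let
$n\ge n_0(r)$ and let $1\le k\le n/r$. If all weighted degrees of a weighted
graph with $n$ vertices exceed $k-1+t(n-k)$, then it has $k$ vertex-disjoint
$t$-heavy copies of $H$. The bound is best possible. \endpf
\end{coro}

Our approach resembles the one used by Caro and Yuster \cite{CaYu} to maximize the
sum of the powers of the degrees in a graph with no long path. They split an
optimal graph into a set $B$ of dominant vertices and a remainder $A$, and they
test optimality by replacing a single vertex with a copy of a typical vertex of
$A$. This forces $B$ to be joined to everything, as it is in $W(n,k,t)$. We
apply a similar test to an optimal fractional packing of heavy cliques.
Here the set $B$ is supplied by linear programming duality, and the vertices
that are swapped in are those that are not fully covered. The resulting Lemma
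\ref{l31}, and a second replacement argument in Lemma \ref{l41}, are the main
new steps. The passage from fractional to integral packings follows known
lines. It combines the use of fractional matchings as in \cite{AFHRRS} with the
absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.

Section 2 restates the problem in a form that does not involve $t$ or $k$.
Section 3 deals with fractional packings and Section 4 with absorbing sets.
Weighted graphs with a cut resembling that of $W(n,k,t)$ are treated in Section
5, where the proof is completed. Section 6 lists two open problems.

\section{Cost functions}

It is more convenient to measure the weight that is missing. Given $r\ge 2$,
put
\[
\kappa=\frac r{r-1},\qquad T=\frac{r^2}2=\kappa\binom r2 .
\]
A \emph{cost function} on a set $V$ assigns a real number $c(xy)\ge 0$ to each
pair of distinct vertices. We put $c(xx)=0$. For $X\subseteq V$ let $c(X)$ be
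the total cost of the pairs inside $X$, and let $c(v,X)=\sum_{x\in X}c(vx)$.
For disjoint $X$ and $Y$ let $c(X,Y)=\sum_{x\in X}c(x,Y)$. Put
$\Delta(c)=\max_v c(v,V)$. A set $K$ is \emph{cheap} if $|K|=r$ and $c(K)<T$. A
\emph{packing} is a family of pairwise disjoint cheap sets.

\begin{theo}
\label{t21} Let $r\ge 2$, let $n\ge n_0(r)$ and put $q=\lfloor n/r\rfloor$.
Every cost function $c$ on $n$ vertices with $\Delta(c)<\kappa(n-q)$ has a
packing of size $q$.
\end{theo}

We first show that this implies the main result.

\medskip\noindent\textbf{Proof of Theorem \ref{t12}:}\, The lower bound is
given by $W(n,k,t)$. For the upper bound, suppose that $d_w(v)>k-1+t(n-k)$ for
all $v$, and put $c=\kappa(1-w)/(1-t)$. An $r$-set is cheap if and only if it
spans a $t$-heavy clique, and
\[
c(v,V)=\kappa\,\frac{n-1-d_w(v)}{1-t}<\kappa(n-k).
\]
Let $q=\lfloor (n-k)/(r-1)\rfloor$, so that $q\ge k$. Add $q-k$ new vertices,
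and give cost $0$ to all new pairs. The number of vertices is now $n'=n-k+q$,
and $rq\le n'\le rq+r-2$. Thus $\lfloor n'/r\rfloor=q$ and $n'-q=n-k$. Theorem
\ref{t21} gives $q$ disjoint cheap sets, and at least $k$ of them contain no
new vertex. \endpf

Theorem \ref{t21} is immediate for $r=2$, and holds for every $n$ in this case.
Here $\kappa=T=2$, so each vertex lies in at most $n-q-1$ pairs that are not
cheap. The cheap pairs form a graph with at least $2q$ vertices and minimum
degree at least $q$, and it is well known that such a graph has a matching of
size $q$.

From now on we assume $r\ge 3$. Lowering to $T$ all costs that exceed $T$ does
not change the family of cheap sets. Hence it suffices to consider cost
functions on an $n$-set $V$ that satisfy
\begin{equation}
\label{e1}
0\le c\le T,\qquad \Delta(c)<D,\qquad \mbox{where } D=\kappa(n-q)\le n+1 .
\end{equation}
We shall need two simple averaging bounds.

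\begin{lemma}
\label{l22} Let $Z$ be a set of vertices that contains no cheap set.
\begin{enumerate}
\item[(i)] If $|Z|\ge r$ then $\sum_{z\in Z}c(z,Z)\ge\kappa|Z|(|Z|-1)$.
\item[(ii)] If $g:Z\to[0,1]$ has sum $\gamma>0$ then
$\sum_{z,x\in Z}g(z)g(x)c(zx)\ge\gamma(\kappa\gamma-T)$.
\end{enumerate}
\end{lemma}
\textbf{Proof:}\, The average cost of a pair is at least $\kappa$ in every
$r$-subset of $Z$, and hence also in $Z$. This is (i). For (ii), choose $r$
vertices independently, each with distribution $g/\gamma$. Two given choices
coincide with probability at most $1/\gamma$, and if all are distinct then
their total cost is at least $T$. Taking expectations,
\[
\binom r2\frac1{\gamma^2}\sum_{z,x\in Z}g(z)g(x)c(zx)\ge
T\Big(1-\binom r2\frac1\gamma\Big),
\]
which is the required inequality. \endpf

\section{Fractional packings}

Let $f$ be a nonnegative function on the cheap sets. Write
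$f(v)=\sum_{K\ni v}f(K)$ for a vertex $v$, and $f(xy)=\sum_{K\ni x,y}f(K)$ for
a pair $xy$. We call $f$ a \emph{fractional packing} if $f(v)\le 1$ for all
$v$, and we call it \emph{perfect} if $f(v)=1$ for all $v$. Its \emph{size} is
$\sum_K f(K)$. The next lemma shows that, near the threshold, a perfect
fractional packing exists unless there is a cut like that of the extremal
example.

\begin{lemma}
\label{l31} Let $c$ be a cost function on an $m$-set $X$ with
$\Delta(c)\le m+h$, where $h\ge 0$, and put $R=(r+1)(h+r^2)$. If there is no
perfect fractional packing, then there is a partition $X=A\cup B$ with
\[
\big||B|-m/r\big|\le R,\qquad c(A,B)\le Rm .
\]
\end{lemma}
\textbf{Proof:}\, Let $\nu$ be the maximum size of a fractional packing. Among
those of size $\nu$, choose $f$ so that $\sum_K f(K)c(K)$ is minimum. Let
$\varphi:X\to[0,\infty)$ be an optimal solution of the dual of the linear
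program defining $\nu$, and write $\varphi(K)=\sum_{v\in K}\varphi(v)$. Thus
$\varphi(K)\ge 1$ for every cheap $K$. By complementary slackness,
$\varphi(K)=1$ whenever $f(K)>0$, and $f(v)=1$ whenever $\varphi(v)>0$. Put
\[
A=\{v:\varphi(v)=0\},\qquad B=\{v:\varphi(v)>0\},\qquad g(v)=1-f(v).
\]
Then $A$ contains no cheap set, $g$ vanishes on $B$, and the sum of $g$ is
$\gamma=m-r\nu>0$. By Lemma \ref{l22}(ii) there is a vertex $z\in A$ with
$g(z)>0$ and
\begin{equation}
\label{e2}
\sum_{x\in X}g(x)c(zx)\ge\kappa\gamma-T\ge\gamma-T .
\end{equation}

We claim that every cheap set $K$ with $f(K)>0$ and $z\notin K$ satisfies
\begin{equation}
\label{e3}
c(z,K)\ge r,\qquad\mbox{and}\qquad c(z,K)\ge r+1\ \mbox{ if }\ |K\cap B|\ge 2 .
\end{equation}
For $v\in K$, let $K_v$ be obtained from $K$ by replacing $v$ with $z$. First,
$c(K_v)\ge c(K)$ for every $v\in K$. Otherwise $K_v$ is cheap and, as $f(z)<1$,
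we can move a small part of $f(K)$ to $K_v$, contrary to the choice of $f$.
Second, if $v\in K\cap B$ then $\varphi(K_v)=1-\varphi(v)<1$, so $K_v$ is not
cheap, and $c(K_v)\ge T$. Counting the occurrences of each pair gives
\begin{equation}
\label{e4}
\sum_{v\in K}c(K_v)=(r-2)c(K)+(r-1)c(z,K).
\end{equation}
There is at least one vertex $u\in K\cap B$. Hence the left hand side of
(\ref{e4}) is at least $(r-1)c(K)+T$, and so
\[
(r-1)c(z,K)\ge T+c(K).
\]
Also $T\le c(K_u)\le c(K)+c(z,K)$, that is,
\[
c(z,K)\ge T-c(K).
\]
Adding these two inequalities we get $r\,c(z,K)\ge 2T=r^2$. If $|K\cap B|\ge 2$
then the left hand side of (\ref{e4}) is at least $(r-2)c(K)+2T$, so
$c(z,K)\ge r^2/(r-1)>r+1$. This proves (\ref{e3}).

Let $\nu_2$ be the sum of $f(K)$ over the sets with $|K\cap B|\ge 2$. The sets
containing $z$ have total $f$-value less than $1$, so (\ref{e3}) yields
\[
\sum_{x\in X}f(x)c(zx)=\sum_K f(K)c(z,K)\ge r\nu+\nu_2-(r+1).
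\]
Adding (\ref{e2}) we obtain $m+h\ge c(z,X)\ge m+\nu_2-(r+1)-T$. As $r\ge 3$, it
follows that $\nu_2\le h+r^2$. Consequently,
\begin{equation}
\label{e5}
|B|=\sum_K f(K)|K\cap B|\le\nu+(r-1)\nu_2\le\frac mr+(r-1)(h+r^2).
\end{equation}

Finally, Lemma \ref{l22}(ii), applied to the constant function $1$ on $A$,
gives $\sum_{v\in A}c(v,A)\ge|A|(\kappa|A|-T)$. Therefore
\[
0\le c(A,B)\le|A|\big(m+h+T-\kappa|A|\big).
\]
This shows that $|A|\le m/\kappa+h+T$, so $|B|\ge m/r-R$. By (\ref{e5}) we have
$|B|\le m/r+R$ and $\kappa|A|\ge m-r(h+r^2)$. The latter gives $c(A,B)\le Rm$.
\endpf

To round fractional packings we use the following form of the theorem of
Frankl, R\"odl and Pippenger. It holds for fractional matchings in any
$r$-uniform hypergraph, and we state it for the hypergraph of cheap sets.

\begin{lemma}[Kahn \cite{Ka}]
\label{l32} For every $r$ and every $\xi>0$ there is $\zeta>0$ such that the
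following holds. If $f$ is a fractional packing of size $\nu$ with
$f(xy)\le\zeta$ for all pairs $xy$, then there is a packing of size at least
$(1-\xi)\nu$. \endpf
\end{lemma}

Call a cost function on an $n$-set $V$ \emph{$\varepsilon$-split} if there is a
partition $V=A\cup B$ with $\big||B|-n/r\big|\le\varepsilon n$ and
$c(A,B)\le\varepsilon n^2$.

\begin{coro}
\label{c33} Let $0<\varepsilon,\xi<1$, put $\mu=\varepsilon/(4r)$, and let $n$
be sufficiently large. Suppose that $c$ satisfies (\ref{e1}) and is not
$\varepsilon$-split. Then, for every $U\subseteq V$ with $|U|\le\mu n$, there
is a packing in $V\setminus U$ that covers all but at most $\xi n$ vertices of
$V\setminus U$.
\end{coro}
\textbf{Proof:}\, We use the known device of averaging several fractional
packings, each of which avoids the pairs overused by the previous ones. Put
$X=V\setminus U$ and $N=\lceil 2/\zeta\rceil$, with $\zeta$ as in Lemma
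\ref{l32}. We construct perfect fractional packings $f_1,\ldots,f_N$ of $X$.

Given $f_1,\ldots,f_{i-1}$, call a pair $xy$ \emph{full} if
$\sum_{j<i}f_j(xy)\ge 1$. Since $\sum_{y\ne x}f_j(xy)=r-1$, each vertex lies in
fewer than $rN$ full pairs. Let $c_i$ be the cost function on $X$ that equals
$T$ on the full pairs and equals $c$ elsewhere. Then $c_i\ge c$, and
$\Delta(c_i)\le|X|+h$ with $h=\mu n+1+rNT$. The corresponding number $R$ in
Lemma \ref{l31} is at most $2(r+1)\mu n$. Suppose that $c_i$ has no perfect
fractional packing. The partition given by that lemma satisfies
\[
\big||B|-n/r\big|\le R+\mu n\le\varepsilon n,\qquad
c(A\cup U,B)\le Rn+\mu n(n+1)\le\varepsilon n^2,
\]
so $c$ is $\varepsilon$-split, a contradiction. Hence $c_i$ has a perfect
fractional packing $f_i$. The sets that it uses are cheap with respect to $c$
and contain no full pair.

It follows that $\sum_{i\le N}f_i(xy)\le 2$ for every pair. Now apply Lemma
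\ref{l32} to $(f_1+\cdots+f_N)/N$. \endpf

\section{Absorbing sets}

The following lemma excludes obstructions of divisibility type. It is important
that its hypothesis allows $\Delta(c)$ to exceed the number of vertices by a
constant factor.

\begin{lemma}
\label{l41} Let $c$ be a cost function on an $m$-set $X$, where $m\ge r^6$ and
$\Delta(c)\le(1+1/r^2)m$. For every partition of $X$ into nonempty sets $A$ and
$B$ there are $a\in A$, $b\in B$ and $S\subseteq X\setminus\{a,b\}$ such that
$S\cup\{a\}$ and $S\cup\{b\}$ are both cheap.
\end{lemma}
\textbf{Proof:}\, Suppose not. Put $\Delta=\Delta(c)$, and assume by symmetry
that $\beta=|B|\le m/2$. Among the $r$-sets that meet $B$, let $K$ have minimum
cost. A random $r$-set containing a fixed vertex of $B$ has expected cost at
most $\binom r2\Delta/(m-2)<T$. Thus $K$ is cheap. Put $s=T-c(K)$, so that
$0<s\le r^2/2$.

Let $v\in K$ and $z\notin K$, and replace $v$ with $z$. If $v$ and $z$ lie in
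the same part, the new set meets $B$, so its cost is at least $c(K)$. If they
lie in different parts, the new set is not cheap by our assumption, so its cost
is at least $c(K)+s$. The change in cost is $c(z,K\setminus\{v\})-c(v,K)$. Let
$n_v$ be the number of vertices outside $K$ in the part not containing $v$.
Summing over $z\notin K$ we get
\begin{equation}
\label{e6}
(r-1)\Delta\ge\sum_{z\notin K}c(z,K\setminus\{v\})\ge(m-r)c(v,K)+s\,n_v .
\end{equation}
We have $n_v\ge\beta-r$ for every $v\in K$, and $n_v\ge m-\beta-r$ for
$v\in K\cap B$. Taking $v\in K\cap B$ in (\ref{e6}) gives
\begin{equation}
\label{e7}
s(m-\beta-r)\le(r-1)\Delta .
\end{equation}
Now sum (\ref{e6}) over $v\in K$. Since $\sum_{v\in K}c(v,K)=r^2-2s$,
\begin{align*}
r(r-1)\Delta&\ge(m-r)(r^2-2s)+s\big(m+(r-2)\beta-r^2\big)\\
&=r^2(m-r)-s\big(m-(r-2)\beta+r^2-2r\big)\\
&\ge r^2(m-r)-s(m-\beta-r)-s(r^2-r),
\end{align*}
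where the last step uses $r\ge 3$. By (\ref{e7}) and $s\le r^2/2$, this implies
$(r^2-1)\Delta>r^2m-r^4$. On the other hand, $(r^2-1)\Delta\le r^2m-m/r^2$.
Hence $m<r^6$, a contradiction. \endpf

Call a set \emph{tileable} if it can be partitioned into cheap sets. A
\emph{connector} for two distinct vertices $x,y$ is a set
$C\subseteq V\setminus\{x,y\}$ such that both $C\cup\{x\}$ and $C\cup\{y\}$ are
tileable. To count connectors we apply Lemma \ref{l41} to random sets of
bounded size and then take blow-ups. This way of working appears in Lang
\cite{La}. The count of blow-ups by sums of powers of degrees goes back to
Erd\H{o}s \cite{Er}.

\begin{lemma}
\label{l42} There are an integer $L$ and a real $\eta>0$, depending only on
$r$, such that the following holds for large $n$. If $c$ satisfies (\ref{e1}),
then any two distinct vertices have at least $\eta n^{Lr-1}$ connectors of size
$Lr-1$.
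\end{lemma}
\textbf{Proof:}\, Fix $m\ge r^6$ with $(m+2)e^{-m/(2r^8)}\le 1/4$, and put
$L=m+1$. Given $x$ and $y$, put $V'=V\setminus\{x,y\}$ and choose
$v_1,\ldots,v_m\in V'$ uniformly and independently. For a fixed vertex $v$, the
variables $c(vv_j)$ lie in $[0,T]$ and have mean at most
$(n+1)/(n-2)\le 1+1/(4r^2)$. We apply Hoeffding's inequality to $v=x$, to
$v=y$, and to $v=v_i$ after conditioning on $v_i$. In each of these $m+2$
cases, $\sum_jc(vv_j)$ exceeds $(1+1/(2r^2))m$ with probability at most
$e^{-m/(2r^8)}$. Thus, with probability at least $1/2$, none of the sums
exceeds this bound and the $v_j$ are distinct. Put $W=\{v_1,\ldots,v_m\}$.
Since $T\le m/(2r^2)$, Lemma \ref{l41} then applies to each of $W$,
$W\cup\{x\}$ and $W\cup\{y\}$.

Join two vertices $a,b\in W\cup\{x,y\}$ if $S\cup\{a\}$ and $S\cup\{b\}$ are
cheap for some $S\subseteq W\setminus\{a,b\}$. By Lemma \ref{l41} this graph is
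connected on $W$. The same lemma, with $B=\{x\}$ and with $B=\{y\}$, shows that
$x$ and $y$ have neighbors in $W$. Hence there are distinct vertices
$x=x_0,x_1,\ldots,x_\ell=y$, with $\ell\le L$, and sets
$S_i\subseteq W\setminus\{x_{i-1},x_i\}$ such that
\begin{equation}
\label{e8}
S_i\cup\{x_{i-1}\}\ \mbox{ and }\ S_i\cup\{x_i\}\ \mbox{ are cheap for }\
i=1,\ldots,\ell .
\end{equation}
Record $\ell$, the indices of $x_1,\ldots,x_{\ell-1}$ in $(v_1,\ldots,v_m)$,
and the index sets of $S_1,\ldots,S_\ell$. The number of possible records is
bounded in terms of $r$. So one record is valid for a set
$\mathcal W\subseteq(V')^m$ of sequences of density at least
$\theta=\theta(r)>0$.

The sets $S_i$ may overlap each other and the path, and we now separate them.
Put $p=L+1$, and fill an array with rows $0,\ldots,L$ and columns $1,\ldots,m$
by independent uniform vertices of $V'$. With probability at least
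$\theta^{p^m}$, every sequence that takes one entry from each column belongs to
$\mathcal W$. To see this, enlarge the columns from one entry to $p$ entries,
one column at a time. If $d$ is the proportion of admissible entries for the
current column, given the other columns, then this step changes the probability
from $\mathbb E[d]$ to $\mathbb E[d^p]\ge(\mathbb E[d])^p$.

In such an array, read $x_1,\ldots,x_{\ell-1}$ from row $0$ and read $S_i$ from
row $i$, in the recorded columns. Then (\ref{e8}) still holds, since each set
appearing in it uses any column at most once. We have read $\ell r-1$ entries
in fixed positions. If they are distinct then they form a connector $C$, as the
sets $S_i\cup\{x_{i-1}\}$ partition $C\cup\{x\}$ and the sets $S_i\cup\{x_i\}$
partition $C\cup\{y\}$.

Finally, append $L-\ell$ independent random $r$-tuples from $V'$. Each has
expected cost at most $\binom r2(n+1)/(n-2)$, so by Markov's inequality its
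cost is less than $T$ with probability at least $1/(2r)$. Altogether, a
uniformly random sequence of $Lr-1$ vertices of $V'$ lists the distinct
vertices of a connector with probability at least
$\theta^{p^m}(2r)^{-L}-O(1/n)$. The lemma follows. \endpf

We combine this with the absorption lemma of Lo and Markstr\"om. The statement
below is the case of perfect matchings in an $r$-uniform hypergraph, written
for the hypergraph of cheap sets.

\begin{lemma}[Lo and Markstr\"om \cite{LoMa}]
\label{l43} For all $r$, $L$ and $\eta,\mu>0$ there is $\xi>0$ such that the
following holds for large $n$. Suppose that any two distinct vertices of the
$n$-set $V$ have at least $\eta n^{Lr-1}$ connectors of size $Lr-1$. Then there
is $U\subseteq V$ with $|U|\le\mu n$ such that $U\cup Y$ is tileable whenever
$Y\subseteq V\setminus U$, $|Y|\le\xi n$ and $r$ divides $|Y|$. \endpf
\end{lemma}

\section{Split cost functions}

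It remains to handle the case excluded in Corollary \ref{c33}. This is the only
place where the exact value of $D$ is used.

\begin{lemma}
\label{l51} Let $r\ge 3$ and assume that Theorem \ref{t21} holds for $r-1$.
There is $\varepsilon=\varepsilon(r)>0$ such that, for large $n$, every
$\varepsilon$-split cost function satisfying (\ref{e1}) has a packing of size
$q$.
\end{lemma}
\textbf{Proof:}\, Put $\alpha=1/(3r^2)$ and $\rho=\sqrt\varepsilon$. The
constants implicit in $O(\cdot)$ depend only on $r$. We take $\rho$
sufficiently small in terms of $r$, and then $n$ sufficiently large. Let
$V=A_0\cup B_0$ be a partition showing that $c$ is $\varepsilon$-split, and put
\[
A_1=\{v\in A_0:c(v,B_0)\le\rho n\},\qquad
B_1=\{v\in B_0:c(v,A_0)\le\rho n\}.
\]
At most $2\rho n$ vertices lie outside $A_1\cup B_1$. Hence
$|A_1|=n/\kappa+O(\rho n)$ and $|B_1|=n/r+O(\rho n)$.

Call a vertex $v$ \emph{flexible} if $c(v,A_1)\le(1-\alpha)n$. Let $F$
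initially consist of the flexible vertices outside $A_1\cup B_1$. As long as
$|B_1|+|F|<q$ and $A_1\setminus F$ has a flexible vertex, add one such vertex
to $F$. When this stops, put
\[
B=B_1\cup F,\qquad A=V\setminus B,\qquad j=q-|B| .
\]
Then $|F|$ and $|j|$ are $O(\rho n)$, and $A$ differs from $A_1$ in $O(\rho n)$
vertices. If $j>0$ then no vertex of $A$ is flexible. Each vertex of $A$ lies
in $A_1$ or is not flexible. Together with (\ref{e1}), this gives
\begin{equation}
\label{e9}
c(v,B_1)\le\alpha n+1\ \mbox{ for }v\in A,\qquad
c(v,A)=O(\rho n)\ \mbox{ for }v\in B_1 .
\end{equation}
We build the packing in three steps. The first two use only $O(\rho n)$
vertices.

\medskip\noindent\textbf{Step 1:}\, We find $|j|$ disjoint cheap sets that
avoid $F$ and leave exactly $q-|j|$ vertices of $B$ unused. There is nothing to
do if $j=0$.

If $j>0$, we need $j$ disjoint cheap sets inside $A$. Suppose that a largest
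packing in $A$ has size $i\le j-1$, and let $Z$ be the set of vertices of $A$
that it misses. Then $Z$ contains no cheap set. Since
$|A|=n-q+j=D/\kappa+j$,
\[
\kappa(|Z|-1)=D+\kappa(j-1-ri)\ge D-\kappa(r-1)i=D-ri .
\]
Each of the $ri$ covered vertices $v$ is not flexible. As $\alpha<1/r$, it
satisfies
\[
c(v,Z)\ge(1-\alpha)n-T|A_1\setminus Z|\ge(1-\alpha-O(\rho))n\ge|Z| .
\]
Using Lemma \ref{l22}(i) we obtain
\[
\sum_{z\in Z}c(z,V)\ge|Z|(D-ri)+ri|Z|=D|Z| ,
\]
which contradicts $\Delta(c)<D$.

If $j<0$, we choose $|j|$ cheap sets one at a time, each having two unused
vertices of $B_1$ and $r-2$ unused vertices of $A$. For a random such set, the
pair in $B_1$ has expected cost at most $r+O(\rho)$, and a pair in $A$ has
expected cost at most $\kappa+O(\rho)$. By (\ref{e9}), every other pair has
expected cost $O(\rho)$. The expected total is at most
\[
r+\kappa\binom{r-2}2+O(\rho)\le r+\frac{r(r-3)}2+O(\rho)<T ,
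\]
so a cheap choice is always available.

\medskip\noindent\textbf{Step 2:}\, We cover the vertices $v\in F$ one at a
time, each by a cheap set consisting of $v$ and $r-1$ unused vertices of
$A_1\setminus F$. Since $v$ is flexible, a random choice has expected cost at
most
\[
\kappa\binom{r-1}2+(r-1)(1-\alpha)\kappa+O(\rho)=T-\alpha r+O(\rho)<T .
\]

\medskip\noindent\textbf{Step 3:}\, Let $B'\subseteq B_1$ be the set of
vertices of $B$ that are still unused, and put $q'=|B'|=n/r+O(\rho n)$. We have
chosen exactly $q-q'$ cheap sets so far. Hence at least $rq'$ vertices are
unused, and we can select a set $A'$ of $(r-1)q'$ unused vertices of $A$.

Put $\lambda=(n+1)/|A'|=\kappa+O(\rho)$, and let $c'$ be the restriction of
$c/\lambda$ to $A'$. Then
\[
\Delta(c')<|A'|=\frac{r-1}{r-2}\,(|A'|-q').
\]
By Theorem \ref{t21} for $r-1$, the set $A'$ has a partition into $q'$ sets $S$
of size $r-1$ with
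\[
c(S)<\lambda\frac{(r-1)^2}2=\frac{r(r-1)}2+O(\rho)\le T-1 .
\]
Form a bipartite graph between these sets and $B'$, joining $S$ to $b$ if
$c(b,S)\le 1$. In that case $S\cup\{b\}$ is cheap. By (\ref{e9}), each $S$ has
at most $(r-1)(\alpha n+1)\le q'/2$ non-neighbors, and each $b$ has at most
$O(\rho n)\le q'/2$ non-neighbors. By Hall's theorem there is a perfect
matching, and it supplies the remaining $q'$ cheap sets. \endpf

\noindent\textbf{Proof of Theorem \ref{t21}:}\, We use induction on $r$. The
case $r=2$ was settled in Section 2, so let $r\ge 3$ and let $c$ satisfy
(\ref{e1}). Take $\varepsilon$ from Lemma \ref{l51} and put
$\mu=\varepsilon/(4r)$. Take $L$ and $\eta$ from Lemma \ref{l42}, and then
$\xi$ from Lemma \ref{l43}. All of these depend only on $r$.

If $c$ is $\varepsilon$-split, Lemma \ref{l51} gives the required packing.
Otherwise, let $U$ be the set given by Lemmas \ref{l42} and \ref{l43}. By
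Corollary \ref{c33}, some packing in $V\setminus U$ misses a set
$Y_0\subseteq V\setminus U$ of at most $\xi n$ vertices. Delete at most $r-1$
vertices from $Y_0$ to obtain a set $Y$ whose size is divisible by $r$. Then
$U\cup Y$ is tileable. We now have a packing that misses fewer than $r$
vertices of $V$, and so its size is $q$. \endpf

\section{Concluding remarks and open problems}

The number $n_0(r)$ produced by our proof is very large, and the proof does not
cover smaller values of $n$. There are two cases in which no restriction on $n$
is needed. One is $r=2$, by the argument in Section 2. The other is $k=1$, by
Lemma \ref{l22}(i). We know of no case in which the formula fails.

\begin{prob}
\label{p61} Is it true that $\delta_r(n,k,t)=k-1+t(n-k)$ for all $n\ge rk$?
\end{prob}

Kierstead and Kostochka \cite{KiKo} extended the Hajnal--Szemer\'edi theorem to
a condition on the degree sums of non-adjacent vertices. It is natural to look
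for a weighted analogue. Our proof of Lemma \ref{l41} needs a bound on the
degree of every vertex of the set $K$, so it does not apply in that setting.

\begin{prob}
\label{p62} Let $n$ be large and let $1\le k\le n/r$. Suppose that
$d_w(x)+d_w(y)>2(k-1+t(n-k))$ whenever $w(xy)\le t$. Must there be $k$
vertex-disjoint $t$-heavy copies of $K_r$?
\end{prob}

\end{document}
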